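\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bh}{\mathbf h}
\newcommand{\bP}{\mathbf P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\frc}{\mathfrak c}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frz}{\mathfrak z}
\newcommand{\frX}{\mathfrak X}
\newcommand{\hA}{\widehat A}
\newcommand{\tA}{\widetilde A}
\newcommand{\tE}{\widetilde E}
\newcommand{\tD}{\widetilde\Delta}
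\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A short proof of geometric translation]{A short proof of the geometric translation theorem for $\GL_2(\Q_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu showed that translations of rank two $(\varphi,\Gamma)$-modules into and out of the wall are the inverse and direct images along a change of weights map. We give a shorter proof, by a Taylor expansion and a \v Cech computation on the projective line. It treats all weights at once, and it replaces the flatness of the local model map by a weaker condition which is necessary and sufficient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The purpose of this paper is to simplify the proof of the main theorem of \cite{Wu24}. That theorem describes translations of $(\varphi,\Gamma)$-modules through the geometry of the stack which appears in the categorical $p$-adic Langlands program of Emerton--Gee--Hellmann \cite{EGH25}. We begin with the two operations that it compares.

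\subsection{Translations for $(\varphi,\Gamma)$-modules}
Let $\frg=\mathfrak{gl}_2$. By work of Colmez and Dospinescu \cite{Col16,Col19,Dos12}, a $(\varphi,\Gamma)$-module of rank two over the Robba ring of $\Q_p$ has a standard action of $\frg$. If its Sen weights are $\bh=(h_1,h_2)$, its infinitesimal character is that of the weight $\lambda_{\bh}=(h_2-1,h_1)$. Translation functors for locally analytic representations were introduced in \cite{JLS21}. Ding \cite{Din23} applied them to $(\varphi,\Gamma)$-modules, showed that the result is again a $(\varphi,\Gamma)$-module, and computed it when the coefficients form a field.

\subsection{Change of weights}
Let $\frX_2$ be the stack of $(\varphi,\Gamma)$-modules of rank two and let $(\frX_2)^\wedge_{\bh}$ be its completion along the locus of Sen weights $\bh\in\Z^2$. If $D$ has weights $\bh$, then $D[\frac1t]$ contains exactly one lattice $\Delta$ of weights $(0,0)$. This defines the map
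\[f_{\bh}:(\frX_2)^\wedge_{\bh}\rightarrow(\frX_2)^\wedge_0\]
of \cite{Wu24}; see \cite{Wan25} for related operations on trianguline families. When $h_1<h_2$, the fiber of $f_{\bh}$ over $\Delta$ is the space of lines in $D_{\rm pdR}(\Delta)$ stable under the Sen operator $\nu$. Thus $f_{\bh}$ is the pullback of the Grothendieck--Springer resolution along the local model map $\Delta\mapsto\nu$.

\subsection{Geometric translations of $(\varphi,\Gamma)$-modules}
Fix integers $h_1<h_2$ and put $k=h_2-h_1$, $\lambda=\lambda_{\bh}$ and $\mu=(-1,0)$. Given any map $\Sp(A)\rightarrow\frX_2$, let $Y$ be the completion of $\Sp(A)$ along the weight zero locus and let $f:Z\rightarrow Y$ be the base change of $f_{\bh}$. Write $\Delta$ and $D$ for the universal $(\varphi,\Gamma)$-modules on $Y$ and $Z$.

\begin{theorem}[Theorem \ref{thm:main} and Lemma \ref{lem:charts}]\label{thm:intro}\leavevmode
\begin{enumerate}
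\item There is a canonical isomorphism $T_\lambda^\mu D\simeq f^*\Delta$ of $(\varphi,\Gamma,\frg)$-modules of rank two. In particular $T_\lambda^\mu$ induces $f_{\bh}$.
\item The $(\varphi,\Gamma,\frg)$-module $T_\mu^\lambda\Delta$ has rank four. The map
\[T_\mu^\lambda\Delta\rightarrow Rf_*D\]
adjoint to (1) is an isomorphism if and only if no nonzero function on $Y$ annihilates the traceless part of $\nu$.
\item The condition in (2) holds if $\Sp(A)\rightarrow\frX_2$ is formally smooth. It also holds if the local model map is flat on $Y$.
\end{enumerate}
\end{theorem}

This contains both forms of Wu's theorem: \cite[Thm.~1.3]{Wu24}, for formally smooth charts, and \cite[Thm.~5.15]{Wu24}, under the flatness hypothesis. Mikami \cite{Mik26} has since shown that smooth charts cover $\frX_2$; we will not need this.

Here is the argument when $h_1=0$. Write the Sen polynomial of $\Delta$ as $(T-z)^2-q$, adjoin a square root $h$ of $q$, and put $\tD=\Delta\oplus h\Delta$, $E=D_{\rm pdR}(\Delta)$ and $x=-t^{-1}(\nabla-z+h)$. View $\tD\otimes\Sym^k$ as a space of polynomials in a variable $y$. Taylor expansion at $y=x$ makes the Casimir operator bidiagonal. One reads off (1), together with an exact sequence
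\[0\rightarrow t^k\tD\rightarrow T_\mu^\lambda\Delta\rightarrow E\otimes\cR/t^k\rightarrow0.\]
If $\cL$ is the tautological line on $Z$, the definition of $D$ gives
\[0\rightarrow t^kf^*\Delta\rightarrow D\rightarrow\cL\otimes\cR/t^k\rightarrow0.\]
Now $Z$ is cut out in $\bP(E)$ by one quadratic equation, and the condition in (2) says that this equation is not a zero divisor. The cohomology of $\bP^1$ then gives $Rf_*\cO_Z=\cO_Y\oplus h\cO_Y$ and $Rf_*\cL\simeq E$, and the five lemma concludes. For a smooth chart the local rings of $Y$ are domains, so (3) only asks for one first order deformation with non-scalar Sen operator.

\subsection{Relation to earlier work}
The only previous proof known to us is the one in \cite{Wu24}. Three of its main parts are not needed here.
\begin{itemize}
\item The flatness of the local model map, proved in \cite[\S3.4]{Wu24} by deformations of $B$-pairs, a classification of the exceptional points and a dimension count at each of them. Proposition \ref{prop:deform} takes its place.
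\item The computation of direct images, which uses vanishing theorems and duality on the Grothendieck--Springer resolution, flat base change and descent, GAGA, formal functions and Beauville--Laszlo gluing. Proposition \ref{prop:conic} takes its place.
\item The recursions for the Casimir operator, the use of Ding's results over fields, and the reduction to $k=1$ by composing translations. Lemmas \ref{lem:taylor} and \ref{lem:image} take their place.
\end{itemize}

We use no result of \cite{Wu24}, but we keep its setting and several of its ideas. These are the second exact sequence above, the description of $f_*\cL$ as an image \cite[Prop.~2.4]{Wu24}, and the role of the two groups $H^2$ in Proposition \ref{prop:deform} \cite[Prop.~3.21, Lem.~3.24]{Wu24}. Our maps $\eta$ and, for $k=1$, $\theta$ occur in \cite[Prop.~4.17, Prop.~4.20]{Wu24}. The operator $-x$ is a version in families of the operator $\partial$ of \cite{Col19,DLB17}, whose link with translations was noticed in \cite{Din23}. Lemma \ref{lem:taylor} is the filtration of $\cO\otimes V$ on the flag variety used by Beilinson and Bernstein \cite{BB81}, written in the coordinate $x$.

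\subsection{Outline}
The \v Cech computation is in \S\ref{sec:GS}. In \S\ref{sec:weights} we construct $f_{\bh}$ and find the required deformation. Translations are computed in \S\ref{sec:translations}, and the theorem is proved in \S\ref{sec:main}.

\subsection{Notation}
Affinoid algebras are taken over a finite extension $L$ of $\Q_p$. Put $K_m=\Q_p(\mu_{p^m})$, $\Gamma=\Gal(K_\infty/\Q_p)$ and $\Gamma_m=\Gal(K_\infty/K_m)$, and let $\epsilon$ be the cyclotomic character. Tensor products with $K_m$ are over $\Q_p$.

For $(\varphi,\Gamma)$-modules we follow \cite{KPX14}. Thus $\cR_A^r$ is the ring of functions on $\Sp(A)\times\{p^{-r/(p-1)}\le|X|<1\}$ and $t=\log(1+X)$. \emph{We fix a small $r$ and write $\cR_A$ for $\cR_A^r$}, it being understood that $\varphi$ goes from level $r$ to level $r/p$. All constructions commute with shrinking $r$. The stacks, deformations and cohomology groups of $(\varphi,\Gamma)$-modules refer to the union over $r$. We use the following standard facts; see \cite{Kie67}, \cite[\S\S4--5]{Ber02}, \cite[\S2.2, Def.~6.2.11]{KPX14} and \cite[Prop.~2.15]{Liu15}.
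\begin{itemize}
\item[(R1)] We have $\cR_{A/I}=\cR_A/I\cR_A$. On a rigid space the rings $\cR_A$ form a sheaf with no higher cohomology on affinoids.
\item[(R2)] The element $t$ is not a zero divisor. For $m\ge m(r)$, expansion at $\zeta_{p^m}-1$ is a $\Gamma$-equivariant map $\iota_m:\cR_A\rightarrow(A\otimes K_m)[[t]]$, injective if $A$ is a field, and $\iota_{m+1}\varphi=\iota_m$. These maps identify $\cR_A/t^j$ with $\prod_{m\ge m(r)}(A\otimes K_m)[t]/t^j$.
\item[(R3)] On a $(\varphi,\Gamma)$-module $M$, the action of $\Gamma$ has a derivative $\nabla$, and $\nabla t=t(\nabla+1)$. Let $M^{(m)}$ be the base change of $M$ along $\iota_m$. Then $\varphi$ identifies $M^{(m)}\otimes_{K_m}K_{m+1}$ with $M^{(m+1)}$. For each $j$, an open subgroup of $\Gamma$ acts on $M^{(m)}/t^j$ by $\gamma\mapsto\exp(\log\epsilon(\gamma)\nabla)$.
\end{itemize}
We take $r$ so small that, for $j=1$ and all $m\ge m(r)$, the last statement holds for the subgroup $\Gamma_m$. This is preserved by base change in $A$. The Sen operator is $\nabla$ acting on $M^{(m)}/t$, and its characteristic polynomial, which lies in $A[T]$, is the Sen polynomial. A module of rank two \emph{has weights} $(h_1,h_2)$ if this polynomial is $(T-h_1)(T-h_2)$ modulo the nilradical of $A$. A \emph{line} in a projective module is a direct summand of rank one.

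\section{The Grothendieck--Springer resolution}\label{sec:GS}
Let $A$ be an affinoid algebra and $I$ an ideal. Put $A_n=A/I^n$, $\hA=\varprojlim A_n$ and $\cR_{\hA}=\varprojlim\cR_{A_n}$. Consider an endomorphism
\[\nu=\begin{pmatrix}z+a&b\\c&z-a\end{pmatrix}\quad\text{of}\quad E=\hA e_1\oplus\hA e_2.\]
Let $Z_n\subset\bP^1_{A_n}$ be the rigid space of $\nu$-stable lines. The line spanned by $\ell=e_1+we_2$ is stable exactly when
\[s=bw^2+2aw-c\]
vanishes. We regard $Z=\varinjlim Z_n$ as the site of $Z_1$ with the sheaves $\cO_Z=\varprojlim\cO_{Z_n}$ and $\cR_Z=\varprojlim\cR_{Z_n}$. It is covered by $W_0=\{|w|\le1\}$ and $W_\infty=\{|w|\ge1\}$, on which the tautological line $\cL$ is generated by $\ell$ and $w^{-1}\ell$ respectively. The operator $\nu$ acts by $\alpha=z+h$ on $\cL$ and by $\beta=z-h$ on the quotient, where
\begin{equation}\label{eq:h}
h=a+bw\ \text{ on }W_0,\qquad h=cw^{-1}-a\ \text{ on }W_\infty.
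\end{equation}
In particular $\nu-\beta$ maps $E$ into $\cL$.

\begin{proposition}\label{prop:conic}
Suppose that the ideal $(a,b,c)$ of $\hA$ has zero annihilator. Then the maps
\[(1,h):\cR_{\hA}^{\oplus2}\rightarrow R\Gamma(Z,\cR_Z),\qquad \nu-\beta:E\otimes_{\hA}\cR_{\hA}\rightarrow R\Gamma(Z,\cL\otimes\cR_Z)\]
are isomorphisms.
\end{proposition}

\begin{proof}
If an inverse sequence of sheaves has surjective transition maps and no higher cohomology on each member of a basis, then its limit has no higher cohomology on them \cite[Lem.~3.18]{Sch13}. By (R1) this applies to our two sheaves and the rational subsets of $W_0$ and $W_\infty$. So both targets are computed by the \v Cech complex of this cover.

Let $S_0$, $S_\infty$ and $S$ be the limits over $n$ of $\cR_B$ for $B=A_n\langle w\rangle$, $A_n\langle w^{-1}\rangle$ and $A_n\langle w^{\pm1}\rangle$. A polynomial which is a zero divisor is killed by a nonzero constant \cite{McC42}, so $s$ is not a zero divisor in $\hA[w]$. By the Artin--Rees lemma there is an $n_0$ such that, for all $n$, the kernel of $s$ on $A_{n+n_0}[w]$ vanishes modulo $I^n$. The same then holds on the flat extension $A_{n+n_0}\langle w^{\pm1}\rangle$, and hence on Laurent series in $X$ with coefficients in that ring. Thus the kernels of $s$ form a pro-zero system. Passing to the limit with (R1), we find that $s$ is injective on $S$ and that
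\[\cR_Z(W_0)=S_0/s,\qquad\cR_Z(W_\infty)=S_\infty/w^{-2}s,\qquad\cR_Z(W_0\cap W_\infty)=S/s.\]

Let $C_d$ be the complex $S_0\oplus w^dS_\infty\rightarrow S$, $(g_0,g_\infty)\mapsto g_0-g_\infty$. Expanding in powers of $w$ shows that $H^0(C_d)$ is free over $\cR_{\hA}$ on the $w^i$ with $0\le i\le d$, and that $H^1(C_d)$ is free on the $w^i$ with $d<i<0$. The \v Cech complexes of $\cR_Z$ and $\cL\otimes\cR_Z$ are $C_0/sC_{-2}$ and $(C_{-1}/sC_{-3})\ell$. Therefore both sheaves have $H^1=0$, and the connecting map $(g_0,g_\infty)\mapsto(g_0-g_\infty)/s$ gives
\begin{gather*}
0\rightarrow\cR_{\hA}\rightarrow H^0(Z,\cR_Z)\rightarrow\cR_{\hA}w^{-1}\rightarrow0,\\
H^0(Z,\cL\otimes\cR_Z)\simeq\cR_{\hA}w^{-1}\oplus\cR_{\hA}w^{-2}.
\end{gather*}
By \eqref{eq:h}, the section $h$ goes to $w^{-1}$. The sections
\[(\nu-\beta)e_1=(h+a)e_1+ce_2,\qquad(\nu-\beta)e_2=be_1+(h-a)e_2\]
are represented by $(2a+bw,\,cw^{-1})$ and $(b,\,cw^{-2}-2aw^{-1})$. They go to $w^{-1}$ and $w^{-2}$.
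\end{proof}

\section{Change of weights}\label{sec:weights}
The first two subsections set up the objects in the theorem. Their content is known \cite{Fon04,EGH25,Wu24}, and we include direct proofs in rank two for completeness.

\subsection{Almost de Rham families}
\begin{lemma}\label{lem:fontaine}
Let $M$ be a $(\varphi,\Gamma)$-module over $\cR_A$ of weights $(0,k)$ with $k\ge0$. If $k>0$, we allow $r$ to shrink. There are a projective $A$-module $E$ of rank two, a nilpotent $\nu\in\End_A(E)$ and a $\nu$-stable direct summand $\cL\subset E$ such that, compatibly for all $m\ge m(r)$,
\begin{equation}\label{eq:fontaine}
M^{(m)}=(\cL\otimes K_m)[[t]]+t^k(E\otimes K_m)[[t]].
\end{equation}
Here $\gamma\in\Gamma$ acts on $E$ by $\exp(\log\epsilon(\gamma)\nu)$, and $\cL$ is a line if $k>0$ and is $E$ if $k=0$. These data are functorial and commute with base change.
\end{lemma}

\begin{proof}
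Let $F\subset M^{(m)}[\frac1t]$ be the set of vectors killed by a power of $\nabla$, and put $F_i=F\cap t^{-i}M^{(m)}$. A power of $(\nabla-j)(\nabla-j-k)$ kills $t^jM^{(m)}/t^{j+1}M^{(m)}$. So $M^{(m)}/t^j$ is the sum of the generalized eigenspaces of $\nabla$ for the integers $i\ge0$, and the one for $i$ does not change once $j>i$. In the limit, $M^{(m)}=\prod_{i\ge0}t^iF_i$ and $F_i=0$ for $i<0$. Hence
\[M^{(m)}/t=\bigoplus_it^i(F_i/F_{i-1})\]
is the decomposition into generalized eigenspaces of the Sen operator. It follows that $F_i/F_{i-1}$ is projective over $A\otimes K_m$, of rank the multiplicity of $i$ in $(0,k)$. Thus $F=F_k$ and $M^{(m)}=F_0[[t]]+t^kF[[t]]$.

The operators $\gamma\exp(-\log\epsilon(\gamma)\nabla)$ define a second semilinear action of $\Gamma$ on $F$. It commutes with $\nabla$ and preserves $F_0$. It is trivial on $\Gamma_m$: if $k=0$ this is our choice of $r$, and if $k>0$ it holds for large $m$ by (R3), since $t^kF$ embeds in $M^{(m)}/t^{k+1}$. By Galois descent we may take for $E$ and $\cL$ its invariants in $F$ and $F_0$, and $\nu=\nabla|_E$. Finally, any data satisfying \eqref{eq:fontaine} are recovered by this recipe, which gives all the compatibilities.
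\end{proof}

The map $e\mapsto\exp(-\nu\log t)e$ identifies $E$ with Fontaine's $D_{\rm pdR}(M)=M^{(m)}[\frac1t][\log t]^\Gamma$ and $\cL$ with its $\mathrm{Fil}^0$. So these are the data used in \cite{Wu24}.

\subsection{A product formula}
From now on $k\ge1$. For a finite $A$-module $Q$ put
\[Q_{[k]}=Q\otimes_A\cR_A/t^k=\prod_{m\ge m(r)}\ \bigoplus_{0\le i<k}t^i(Q\otimes K_m).\]
This functor is exact. If $\Delta$ has weights $(0,0)$, then (R2) and Lemma \ref{lem:fontaine} give $\Delta/t^k\Delta=E_{[k]}$, with $\varphi$ acting trivially on $E$. For a $\nu$-stable submodule $\Lambda\subset E$, let $\Delta(\Lambda)\subset\Delta$ be the preimage of $\Lambda_{[k]}$. Thus we have an exact sequence
\begin{equation}\label{eq:modification}
0\rightarrow\Delta\xrightarrow{t^k}\Delta(\Lambda)\rightarrow\Lambda_{[k]}\rightarrow0.
\end{equation}

\begin{proposition}\label{prop:product}
Up to shrinking $r$, the rule $(\Delta,\cL)\mapsto D=\Delta(\cL)$ is an equivalence from the groupoid of modules $\Delta$ of weights $(0,0)$ with a $\nu$-stable line $\cL\subset E$ to the groupoid of modules of weights $(0,k)$. It commutes with base change, and $\Delta$ is the only lattice of weights $(0,0)$ in $D[\frac1t]$. If $\nu$ acts by $\alpha$ on $\cL$ and by $\beta$ on $E/\cL$, the Sen polynomial of $D$ is $(T-\alpha)(T-\beta-k)$.
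\end{proposition}

\begin{proof}
Consider an equivariant surjection from a $(\varphi,\Gamma)$-module onto $Q_{[k]}$, where $Q$ is finite projective. The target is resolved by $t^k:Q\otimes_A\cR_A\rightarrow Q\otimes_A\cR_A$. So the kernel is finite projective by Schanuel's lemma, and its formation commutes with every ring map sending $t$ to a non-zero divisor. This applies to $\varphi$, to $\iota_m$, and to changes of $A$ and $r$. In particular the kernel is a $(\varphi,\Gamma)$-module.

Taking $Q=E/\cL$, we see that $D=\Delta(\cL)$ is a $(\varphi,\Gamma)$-module, for the same $r$, and that $D^{(m)}$ is given by \eqref{eq:fontaine}. This gives its Sen polynomial. Conversely, if $D$ has weights $(0,k)$, then \eqref{eq:fontaine} and (R2) give a surjection $D\rightarrow\cL_{[k]}$. Write its kernel as $t^k\Delta$. Then $\Delta^{(m)}=(E\otimes K_m)[[t]]$, so $\Delta$ has weights $(0,0)$. By Lemma \ref{lem:fontaine}, every lattice of weights $(0,0)$ in $D[\frac1t]$ has these same localizations. By (R2), a lattice $M$ equals $\{v\in D[\frac1t]\mid\iota_m(v)\in M^{(m)}\text{ for all }m\}$. So $\Delta$ is unique and the two constructions are mutually inverse.
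\end{proof}

For $\bh=(h_1,h_1+k)$, the modules of weights $\bh$ are therefore the $t^{h_1}\Delta(\cL)$, and $f_{\bh}$ is the map which forgets $\cL$.

\subsection{Deformations of the Sen operator}
We use three facts about the cohomology $H^i$ of the Herr complex over a finite extension $F$ of $L$. First, $H^2(M)$ is finite dimensional and dual to $H^0(M^\vee(\epsilon))$ \cite{Liu08}. Second, deformations of $\Delta$ to Artinian local $F$-algebras are unobstructed if $H^2(\End\Delta)=0$ (\cite[Prop.~3.6]{Che11}, \cite[Prop.~2.30]{Nak14}). Third, a $1$-cocycle $(c_\varphi,c_\gamma)$ of $\End\Delta$ defines a deformation to $F[\tau]/\tau^2$ with operators $(1+\tau c_\varphi)\varphi$ and $(1+\tau c_\gamma)\gamma$. Here $\gamma$ is a topological generator of $\Gamma$. For $p=2$ it generates $\Gamma/\{\pm1\}$, and cochains are taken invariant under $\pm1$.

\begin{proposition}\label{prop:deform}
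Let $\Delta$ be a $(\varphi,\Gamma)$-module of weights $(0,0)$ with coefficients in $F$. Its deformations are unobstructed, and some deformation to $F[\tau]/\tau^2$ has a non-scalar Sen operator.
\end{proposition}

\begin{proof}
Put $M=\End\Delta$, which is self-dual. An element of $H^0(M(\epsilon))$ is a $g\in M$ which satisfies in particular $\nabla g=-g$. But $\nabla+1$ is injective on $M^{(m)}=(\End(E)\otimes K_m)[[t]]$. Hence $H^2(M)=0$, which proves the first claim.

If $\nu\ne0$, it is not scalar and the trivial deformation will do. Suppose that $\nu=0$. The dual of $H^2(tM)$ is
\[H^0(t^{-1}M(\epsilon))\simeq\{g\in M^\Gamma\mid\varphi g=pg\}.\]
The trace and determinant of such a $g$ are $\Gamma$-invariant functions, hence constants. Since $\varphi$ multiplies them by $p$ and $p^2$, they vanish. So for large $m$ the map $\iota_m$ embeds this space in $(M^{(m)})^\Gamma=\End(E)$ as a space of nilpotent matrices, which is a proper subspace of $\mathfrak{sl}(E)$. Thus $\dim H^2(tM)\le2$.

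The subspace $\End(E)$ of $M/tM$ is fixed by $\varphi$ and $\Gamma$. Hence every $\xi\in\mathfrak{sl}(E)$ gives a $1$-cocycle $(0,\xi)$ of $M/tM$. As $\dim\mathfrak{sl}(E)=3$, there is a $\xi\ne0$ whose boundary in $H^2(tM)$ vanishes. Then $(0,\xi)$ lifts to a cocycle of $M$. In the Sen module of the resulting deformation, $\gamma$ acts on $E[\tau]/\tau^2$ by $1+\tau\xi$. Its Sen operator is $\tau\xi/\log\epsilon(\gamma)$, which is not scalar.
\end{proof}

\section{Translations in families for $\GL_2(\Q_p)$}\label{sec:translations}
Let $a^+,a^-,u^+,u^-\in\frg$ be the elementary matrices in positions $(1,1)$, $(2,2)$, $(1,2)$, $(2,1)$. The center of $U(\frg)$ is generated by $\frz=a^++a^-$ and the Casimir element $\frc=(a^+-a^--1)^2-1+4u^+u^-$.

Let $M$ be a $(\varphi,\Gamma)$-module over $\cR_A$ and $N=M[\frac1t]$. For any $P=T^2-\gamma_1T+\gamma_0\in A[T]$, the relation $\nabla t=t(\nabla+1)$ shows that
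\[u^+=t,\qquad a^+=\nabla,\qquad\frz=\gamma_1-1,\qquad u^-=-t^{-1}P(\nabla)\]
defines an action of $\frg$ on $N$, with $\frc=\gamma_1^2-4\gamma_0-1$. We write $N_{\alpha,\beta}$ for this module when $P=(T-\alpha)(T-\beta)$. If $M$ has rank two and $P$ is its Sen polynomial, the action preserves $M$ by (R2) and the Cayley--Hamilton theorem. This is the \emph{standard} action. A morphism of $(\varphi,\Gamma,\frg)$-modules is an $\cR_A$-linear map commuting with all three actions. For instance, multiplication by $t^j$ is an isomorphism
\begin{equation}\label{eq:twist}
N_{\alpha,\beta}\otimes{\det}^j\simeq N_{\alpha+j,\beta+j}.
\end{equation}

We realize $V=\Sym^kL^2$ as the polynomials in $y$ of degree at most $k$. Then $u^+=\partial_y$, $u^-=ky-y^2\partial_y$, and $\mathrm{diag}(d,1)$ multiplies $y^j$ by $d^{k-j}$. The element $(y\otimes1-1\otimes y)^k$ spans a copy of $\det^k$ in $V\otimes V$. It identifies $V^*$ with $V\otimes\det^{-k}$, the basis dual to $(y^j)$ being $((-1)^j\binom kjy^{k-j})$.

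Following Ding \cite[\S2.1]{Din23}, we let $\frg$, $\varphi=\mathrm{diag}(p,1)$ and $\gamma=\mathrm{diag}(\epsilon(\gamma),1)$ act diagonally on $M\otimes_LV$, and we let $g\in\cR_A$ act by
\[\rho(g)=\sum_{j\ge0}\frac1{j!}\,g^{(j)}\otimes\partial_y^j,\qquad\text{where } g'=(1+X)\frac{dg}{dX}=t^{-1}\nabla(g).\]
This is the continuous action for which $1+X$ acts diagonally as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The filtration by degree in $y$ has graded pieces $M$ as $\cR_A$-modules. So $M\otimes V$ is a $(\varphi,\Gamma)$-module whose formation commutes with base change.

In this section $\lambda=(k-1,0)$ and $\mu=(-1,0)$. For $\Delta$ of weights $(0,0)$ and $D$ of weights $(0,k)$, with their standard actions, the translations are the generalized eigenspaces
\[T_\mu^\lambda\Delta=(\Delta\otimes V)\{\frc=k^2-1\},\qquad T_\lambda^\mu D=(D\otimes V^*)\{\frc=-1\}.\]
No condition on $\frz$ is needed, since it has the right generalized eigenvalue on the whole tensor product.

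\subsection{A Taylor expansion}
\begin{lemma}\label{lem:taylor}
Let $\alpha,\beta\in A$ and $x=-t^{-1}(\nabla-\beta)$. For $0\le i\le k$ define
\[\kappa_i:N_{\alpha+i,\beta+k-i}\rightarrow N_{\alpha,\beta}\otimes V,\qquad v\mapsto(y-x)^i(t^{i-k}v\otimes1).\]
These maps are $\cR_A$-linear and commute with $\varphi$, $\Gamma$, $u^+$ and $a^\pm$. Their direct sum is bijective, and
\begin{align*}
u^-\kappa_i(v)&=\kappa_i(u^-v)+(k-i)\,\kappa_{i+1}(t^{-1}v),\\
\frc\,\kappa_i(v)&=\big((\beta-\alpha+k-2i)^2-1\big)\kappa_i(v)+4(k-i)\,\kappa_{i+1}(v).
\end{align*}
In particular $\kappa_k$ and the projection to the summand $i=0$, namely
\[\theta:N_{\alpha,\beta}\otimes V\rightarrow N_{\alpha,\beta+k},\qquad v\otimes y^j\mapsto t^kx^jv,\]
are morphisms of $(\varphi,\Gamma,\frg)$-modules.
\end{lemma}

\begin{proof}
We compute in $N[y]$ and put $\delta=y-x$. Since $x$ and $y$ commute, the bijectivity and the formula for $\theta$ are Taylor's formula at $y=x$.

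From $[g,x]=g'$ we get $[\rho(g),x]=\rho(g')=[\rho(g),y]$. So $\rho(g)$ commutes with $\delta$ and $\kappa_i$ is $\cR_A$-linear. Let $\sigma=\mathrm{diag}(d,1)$ be $\varphi$ or an element of $\Gamma$. Then $\sigma(t)=dt$, $\sigma\delta=d^{-1}\delta\sigma$ and $\sigma(v\otimes1)=d^k\sigma v\otimes1$, so $\sigma$ commutes with $\kappa_i$. It follows that $u^+$ and $a^+$ commute with $\kappa_i$. So does $a^-$, as $\frz$ is the same scalar on both sides.

On $N[y]$ we have $u^-=x(\nabla-\alpha)+ky-y^2\partial_y$. Since $[\nabla,x]=-x$, this gives $[u^-,\delta]=x^2-y^2=-(2x+\delta)\delta$. Using $y=x+\delta$, we obtain for $v\in N$
\[u^-\delta^iv=\delta^ix(\nabla-\alpha+k-2i)v+(k-i)\delta^{i+1}v.\]
The formula for $u^-$ follows, because
\[x(\nabla-\alpha+k-2i)\,t^{i-k}=-t^{i-k}\,t^{-1}(\nabla-\beta-k+i)(\nabla-\alpha-i).\]
The formula for $\frc$ then follows from its definition.
\end{proof}

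Let $M$ be of rank two with integral weights, and apply the lemma after adjoining to $A$ a root of the Sen polynomial. We see that $\frc$ is an endomorphism of the $(\varphi,\Gamma)$-module $M\otimes V$, killed by a polynomial with integer roots. Hence the translations are direct summands. They are $(\varphi,\Gamma)$-modules and commute with base change.

\begin{lemma}\label{lem:image}
Let $\Delta$ have weights $(0,0)$ and Sen polynomial $(T-\alpha)(T-\beta)$ with $\alpha,\beta\in A$. Then $\theta(\Delta\otimes V)=\Delta(\Lambda)$, where $\Lambda=(\nu-\beta)E$.
\end{lemma}

\begin{proof}
The left side is the sum of the images of $\Delta$ under the operators
\begin{equation}\label{eq:power}
t^kx^j=(-1)^jt^{k-j}\prod_{0\le l<j}(\nabla-\beta-l),\qquad0\le j\le k.
\end{equation}
These preserve $\Delta$ and $t^k\Delta$, and the image for $j=0$ is $t^k\Delta$. So we may work in $\Delta/t^k\Delta=E_{[k]}$. There \eqref{eq:power} kills the summand $t^i(E\otimes K_m)$ if $i\ge j$. The factor $\nabla-\beta-l$ acts on this summand as $\nu-\beta+i-l$, which is invertible unless $l=i$ because $\nu$ and $\beta$ are nilpotent. So for $i<j$ the image of the summand is $t^{k-j+i}(\Lambda\otimes K_m)$. Thus every operator \eqref{eq:power} has image in $\Lambda_{[k]}$, with equality for $j=k$.
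\end{proof}

\subsection{Into and out of the wall}
\begin{proposition}\label{prop:into}
Let $D=\Delta(\cL)$ and $\alpha,\beta$ be as in Proposition \ref{prop:product}, and let $x=-t^{-1}(\nabla-\beta)$. Then
\[\eta(v)=\sum_{j=0}^kt^kx^jv\otimes(-1)^j\binom kjy^{k-j}\]
defines an isomorphism $\eta:\Delta\rightarrow T_\lambda^\mu D$ of $(\varphi,\Gamma,\frg)$-modules. The adjoint map $T_\mu^\lambda\Delta\rightarrow D$ is the restriction of $\theta$.
\end{proposition}

\begin{proof}
We have $\Delta[\frac1t]=N_{\alpha,\beta}$ and $D[\frac1t]=N_{\alpha,\beta+k}$. Apply Lemma \ref{lem:taylor} to the pair $(\alpha,\beta+k)$, for which $x$ is replaced by $t^kxt^{-k}$. Up to nilpotents, the diagonal entries of $\frc$ are $(2k-2i)^2-1$. So the generalized eigenspace for $-1$ is the image of $\kappa_k$. As $\eta(v)=\kappa_k(t^kv)$, we conclude with \eqref{eq:twist} that $\eta$ is an isomorphism from $N_{\alpha,\beta}$ onto $(D[\frac1t]\otimes V^*)\{\frc=-1\}$.

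It remains to see that $v\in\Delta$ if and only if $t^kx^jv\in D$ for all $0\le j\le k$. Since $(\nu-\beta)E\subset\cL$, Lemma \ref{lem:image} gives one direction. For the other, take $j=k$, so that $\prod_{0\le l<k}(\nabla-\beta-l)v\in\Delta$. For $i\ge1$, the factor $\nabla-\beta-l$ acts on $t^{-i}\Delta/t^{1-i}\Delta$ as $-i-l$ plus a nilpotent operator. So it is injective on $N/\Delta$, and $v\in\Delta$.

The adjoint map sends $v\otimes y^j$ to the contraction of $\eta(v)$ with $y^j$, which is $t^kx^jv$.
\end{proof}

The inverse of $\eta$ is $t^{-k}$ times the coefficient of the lowest weight vector $y^k$. This is the isomorphism considered in \cite{Wu24}.

Now let $\Delta$ be any module of weights $(0,0)$, with Sen polynomial $(T-z)^2-q$. Put $\tA=A[h]/(h^2-q)$, $\alpha=z+h$ and $\beta=z-h$. Let $\tD=\Delta\oplus h\Delta$ and $\tE=E\oplus hE$ be the base changes to $\tA$, and let $\Lambda=(\nu-\beta)\tE$.

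\begin{proposition}\label{prop:out}
The maps $\nu-\beta:E\rightarrow\Lambda$ and $\theta:T_\mu^\lambda\Delta\rightarrow\tD(\Lambda)$ are bijective. In particular $T_\mu^\lambda\Delta$ has rank four over $\cR_A$.
\end{proposition}

\begin{proof}
The first map is injective because $(\nu-\beta)e=(\nu-z)e+he$. It is surjective because $(\nu-\beta)(\nu-\alpha)=0$ gives $(\nu-\beta)he=(\nu-\beta)(\nu-z)e$.

Apply Lemma \ref{lem:taylor} to $N=\tD[\frac1t]$. On the target of $\theta$, the operator $\frc$ is the scalar
\[(k-2h)^2-1=k^2-1+4q-4kh.\]
This has two consequences. First, $\theta$ kills the generalized eigenspaces of $\frc$ for eigenvalues other than $k^2-1$. Second, $\theta(\Delta\otimes V)$ is stable under $h$, being stable under $A$ and $\frc$. By Lemma \ref{lem:image},
\[\theta(T_\mu^\lambda\Delta)=\theta(\Delta\otimes V)=\theta(\tD\otimes V)=\tD(\Lambda).\]

On $\ker\theta=\bigoplus_{i\ge1}\kappa_i(N)$, the diagonal entries of $\frc$ are $(k-2i)^2-1$ up to nilpotents, and this is $k^2-1$ only for $i=k$. So an element of $T_\mu^\lambda\Delta\cap\ker\theta$ has the form
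\[\kappa_k(v)=v\otimes y^k-k\,xv\otimes y^{k-1}+\cdots\]
with all coefficients in $\Delta$. Then $v\in\Delta$ and $hv=-txv-(\nabla-z)v\in\Delta$. As $\Delta\cap h\Delta=0$, we get $v=0$. The rank can be read off after inverting $t$.
\end{proof}

\begin{remark}
Let $A$ be a field, so that $\tA=A[h]/h^2$. If $\nu=0$, the proposition reads $T_\mu^\lambda\Delta\simeq t^k\Delta\oplus h\Delta$. If $\nu\ne0$, then $\Lambda$ is a line in $\tE$ and $T_\mu^\lambda\Delta$ is a self-extension of $\Delta(\ker\nu)$. This agrees with the computations in \cite[\S2.2]{Din23}.
\end{remark}

\section{Geometric translations for $\GL_2(\Q_p)$}\label{sec:main}
\subsection{Formal completions}
We now allow any $\bh=(h_1,h_1+k)$ with $k\ge1$, and put $\lambda=\lambda_{\bh}$ and $\mu=(-1,0)$. The following objects are those of \cite[\S5]{Wu24}.

\begin{construction}\label{cons}
Let $\Delta_A$ be a $(\varphi,\Gamma)$-module of rank two over $\cR_A$, with Sen polynomial $(T-z)^2-q$. Put $I=(z,q)$, $A_n=A/I^n$, $Y_n=\Sp(A_n)$ and $Y=\varinjlim Y_n$. The restriction $\Delta_n$ of $\Delta_A$ to $Y_n$ has weights $(0,0)$, and Lemma \ref{lem:fontaine} gives compatible pairs $(E_n,\nu)$. Let $f:Z_n\rightarrow Y_n$ be the space of $\nu$-stable lines in $E_n$, with tautological line $\cL$, and let $Z=\varinjlim Z_n$. By Proposition \ref{prop:product}, $f$ is the base change of $f_{\bh}$, and the universal module on $Z_n$ is
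\[D_n=t^{h_1}(f^*\Delta_n)(\cL).\]
We define $E$, $\Delta$, $\tD$, $D$, $f^*\Delta$, $T_\mu^\lambda\Delta$ and $T_\lambda^\mu D$ as the inverse limits over $n$ of the corresponding sheaves. They are locally finite projective, of the same ranks as at finite level \cite[Tag 0D4B]{Sta}.
\end{construction}

Let $J\subset\hA$ be the ideal generated locally by the matrix entries of $\nu-z$. In the notation of \S\ref{sec:GS} it is $(a,b,c)$.

\begin{hypothesis}\label{hyp}
The annihilator of $J$ in $\hA$ is zero.
\end{hypothesis}

The ring $\hA$ is Noetherian and $I$ lies in its Jacobson radical. So the hypothesis can be checked in the completed local rings $\hA_\frm$ at the points $\frm$ of $Y_1$. In particular it passes to affinoid open subsets of $\Sp(A)$.

\begin{lemma}\label{lem:charts}
Hypothesis \ref{hyp} holds in each of the following cases.
\begin{enumerate}
\item The map $\Sp(A)\rightarrow\frX_2$ is formally smooth along $Y_1$: for every $\frm\in Y_1$, the map from $\Spf(\hA_\frm)$ to the deformation groupoid of $\Delta_A/\frm$ is formally smooth.
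\item The map given by $\nu$ from the frame bundle of $E$ to $\frg$ is flat on completed local rings, as in \cite[Hyp.~5.9]{Wu24}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Deformations of $\Delta_A/\frm$ are unobstructed by Proposition \ref{prop:deform}. So $\hA_\frm$ is formally smooth over its residue field $F$. It is thus a power series ring, and in particular a domain. Every deformation to $F[\tau]/\tau^2$ is pulled back from $\hA_\frm$, and one of them has a non-scalar Sen operator. Hence $J\hA_\frm\ne0$.

(2) Let $R\supset\hA_\frm$ be a completed local ring of the frame bundle. By flatness, an off-diagonal entry of $\nu$ in the universal frame is not a zero divisor in $R$. This entry lies in $JR$.
\end{proof}

\subsection{Direct image and translation}
\begin{theorem}\label{thm:main}
In Construction \ref{cons}, give $\Delta$ and $D$ their standard actions of $\frg$.
\begin{enumerate}
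\item The map $\eta:f^*\Delta\rightarrow T_\lambda^\mu D$ is an isomorphism of $(\varphi,\Gamma,\frg)$-modules of rank two.
\item The adjoint map $T_\mu^\lambda\Delta\rightarrow Rf_*D$ is an isomorphism if and only if Hypothesis \ref{hyp} holds. In that case $Rf_*D$ is concentrated in degree zero, and the map is an isomorphism of $(\varphi,\Gamma,\frg)$-modules of rank four.
\end{enumerate}
Both statements hold for every small $r$, and also after taking the colimit as $r\rightarrow0$.
\end{theorem}

\begin{proof}
The translations between $\mu$ and $\lambda$ are defined with $V\otimes\det^{h_1}$ and its dual. So by \eqref{eq:twist} we may assume that $h_1=0$.

(1) Apply Proposition \ref{prop:into} on the affinoid open subsets of each $Z_n$. The isomorphisms $\eta$ commute with base change, so they glue and pass to the limit.

(2) The statement is local on $Y$, so we may assume that $E$ is free and use the notation of \S\ref{sec:GS}. The function $h$ of \eqref{eq:h} satisfies $h^2=q$, and so defines a map $\tD\rightarrow f_*f^*\Delta$. By Proposition \ref{prop:into}, the map $f^*T_\mu^\lambda\Delta=T_\mu^\lambda f^*\Delta\rightarrow D$ adjoint to $\eta$ is $\theta$. Since $\theta$ commutes with base change, the adjoint morphism of $(\varphi,\Gamma,\frg)$-modules $T_\mu^\lambda\Delta\rightarrow f_*D$ is the limit of the composites
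\[T_\mu^\lambda\Delta_n\xrightarrow{\ \theta\ }\tD_n(\Lambda)\rightarrow f_*D_n,\]
where the second arrow is the restriction of $\tD_n\rightarrow f_*f^*\Delta_n$. The first arrow is bijective by Proposition \ref{prop:out}, which also identifies $\Lambda$ with $E_n$.

Write down \eqref{eq:modification} for $\tD_n(\Lambda)$ and for $D_n$. On affinoids the transition maps in $n$ are surjective, so both sequences stay exact in the limit. For the same reason, reduction modulo $t^k$ commutes with the limit. We obtain a morphism of exact triangles
\begin{center}
\begin{tikzcd}
\tD(Y)\arrow[r]\arrow[d]&(T_\mu^\lambda\Delta)(Y)\arrow[r]\arrow[d]&E\otimes\cR_{\hA}/t^k\arrow[d,"\nu-\beta"]\\
R\Gamma(Z,f^*\Delta)\arrow[r,"t^k"]&R\Gamma(Z,D)\arrow[r]&R\Gamma(Z,\cL\otimes\cR_Z/t^k).
\end{tikzcd}
\end{center}
Assume Hypothesis \ref{hyp}. The left arrow is the first isomorphism of Proposition \ref{prop:conic}, tensored over $\cR_A$ with the finite projective module $\Delta_A$. The right arrow comes from the second isomorphism by taking the cone of $t^k$. Hence the middle arrow is an isomorphism. The same argument applies to every rational subset of $\Sp(A)$, and these cut out a basis of $Y_1$. Therefore $T_\mu^\lambda\Delta\simeq Rf_*D$. The rank is four by Proposition \ref{prop:out}.

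Conversely, suppose that $0\ne g\in\hA$ kills $J$. Then $gh=0$ on $Z$ by \eqref{eq:h}. So the nonzero submodule $ght^k\Delta$ of $t^k\tD\subset\theta(T_\mu^\lambda\Delta)$ maps to zero in $f_*D$.

Finally, all these maps are compatible with shrinking $r$. Since $f$ is quasi-compact and separated, $Rf_*$ commutes with filtered colimits \cite[Tag 0739]{Sta}, and the last assertion follows.
\end{proof}

\begin{thebibliography}{KPX14}

\bibitem[BB81]{BB81}
A.~Beilinson and J.~Bernstein.
\newblock Localisation de $\mathfrak g$-modules.
\newblock {\em C. R. Acad. Sci. Paris}, 292:15--18, 1981.

\bibitem[Ber02]{Ber02}
L.~Berger.
\newblock Repr\'esentations $p$-adiques et \'equations diff\'erentielles.
\newblock {\em Invent. Math.}, 148:219--284, 2002.

\bibitem[Che11]{Che11}
G.~Chenevier.
\newblock On the infinite fern of Galois representations of unitary type.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 44(6):963--1019, 2011.

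\bibitem[Col16]{Col16}
P.~Colmez.
\newblock Repr\'esentations localement analytiques de $\GL_2(\Q_p)$ et $(\varphi,\Gamma)$-modules.
\newblock {\em Represent. Theory}, 20:187--248, 2016.

\bibitem[Col19]{Col19}
P.~Colmez.
\newblock Correspondance de Langlands locale $p$-adique et changement de poids.
\newblock {\em J. Eur. Math. Soc.}, 21(3):797--838, 2019.

\bibitem[Din23]{Din23}
Y.~Ding.
\newblock Change of weights for locally analytic representations of $\GL_2(\Q_p)$.
\newblock arXiv:2307.04332, 2023.

\bibitem[DLB17]{DLB17}
G.~Dospinescu and A.-C. Le~Bras.
\newblock Rev\^etements du demi-plan de Drinfeld et correspondance de Langlands $p$-adique.
\newblock {\em Ann. of Math.}, 186(2):321--411, 2017.

\bibitem[Dos12]{Dos12}
G.~Dospinescu.
\newblock Actions infinit\'esimales dans la correspondance de Langlands locale $p$-adique.
\newblock {\em Math. Ann.}, 354(2):627--657, 2012.

\bibitem[EGH25]{EGH25}
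M.~Emerton, T.~Gee, and E.~Hellmann.
\newblock An introduction to the categorical $p$-adic Langlands program.
\newblock In {\em The Langlands Program}, proceedings of the 2022 IHES summer school, 2025.

\bibitem[Fon04]{Fon04}
J.-M. Fontaine.
\newblock Arithm\'etique des repr\'esentations galoisiennes $p$-adiques.
\newblock {\em Ast\'erisque}, 295:1--115, 2004.

\bibitem[JLS21]{JLS21}
A.~Jena, A.~Lahiri, and M.~Strauch.
\newblock Translation functors for locally analytic representations.
\newblock arXiv:2107.08493, 2021.

\bibitem[Kie67]{Kie67}
R.~Kiehl.
\newblock Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie.
\newblock {\em Invent. Math.}, 2:256--273, 1967.

\bibitem[KPX14]{KPX14}
K.~Kedlaya, J.~Pottharst, and L.~Xiao.
\newblock Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules.
\newblock {\em J. Amer. Math. Soc.}, 27(4):1043--1115, 2014.

\bibitem[Liu08]{Liu08}
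R.~Liu.
\newblock Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring.
\newblock {\em Int. Math. Res. Not.}, Art. ID rnm150, 2008.

\bibitem[Liu15]{Liu15}
R.~Liu.
\newblock Triangulation of refined families.
\newblock {\em Comment. Math. Helv.}, 90(4):831--904, 2015.

\bibitem[McC42]{McC42}
N.~H. McCoy.
\newblock Remarks on divisors of zero.
\newblock {\em Amer. Math. Monthly}, 49:286--295, 1942.

\bibitem[Mik26]{Mik26}
Y.~Mikami.
\newblock Geometric properties of the analytic Emerton--Gee stack.
\newblock arXiv:2610.38115, 2026.

\bibitem[Nak14]{Nak14}
K.~Nakamura.
\newblock Deformations of trianguline $B$-pairs and Zariski density of two dimensional crystalline representations.
\newblock {\em J. Math. Sci. Univ. Tokyo}, 20(4):461--568, 2014.

\bibitem[Sch13]{Sch13}
P.~Scholze.
\newblock $p$-adic Hodge theory for rigid-analytic varieties.
\newblock {\em Forum Math. Pi}, 1:e1, 2013.

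\bibitem[Sta]{Sta}
The Stacks Project Authors.
\newblock {\em Stacks Project}.
\newblock \url{https://stacks.math.columbia.edu}.

\bibitem[Wan25]{Wan25}
Z.~Wang.
\newblock Change of weights operations for triangulated $(\varphi,\Gamma)$-modules.
\newblock arXiv:2511.15962, 2025.

\bibitem[Wu24]{Wu24}
Z.~Wu.
\newblock Geometric translations of $(\varphi,\Gamma)$-modules for $\GL_2(\Q_p)$.
\newblock arXiv:2405.16637, 2024.

\end{thebibliography}
\end{document}
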